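\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}

\title{Almost Satisfiable Instances of Quantum 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a two-local Hamiltonian on qubits is frustration-free can be decided in polynomial time; this is the problem Quantum 2-SAT.
For a frustrated Hamiltonian, one may ask how few terms must be removed to make it frustration-free.
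The Boolean special case is Almost 2-SAT, which Razgon and O'Sullivan proved to be fixed-parameter tractable.
We show that the quantum problem is fixed-parameter tractable as well.
A deterministic classical algorithm decides in $\bigoh^*(64^k)$ time whether removing $k$ terms suffices, and the same holds for removing $k$ qubits.
The terms may have any rank and need not commute.
We also give a polynomial-time $\bigoh(\log \OPT)$-approximation for both problems.
The main obstacle is that a qubit has a continuum of states, while LP-branching algorithms begin by guessing the value of a variable.
We run the branching for a single generic value and use the dual LP to find the few values that behave differently.
\end{abstract}

\tableofcontents

\section{Introduction}

Satisfiability of 2-CNF formulas is decidable in linear time, but it is NP-hard to find the fewest clauses whose removal makes such a formula satisfiable.
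The latter problem is known as \textsc{Almost 2-SAT}.
Its complexity parameterized by the number $k$ of removed clauses was a long-standing question, until Razgon and O'Sullivan~\cite{RO} gave an $\bigoh^*(15^k)$ algorithm.\footnote{The notation $\bigoh^*$ omits factors polynomial in the input length and in $k$.}
The problem has since become a standard subroutine, and faster algorithms for it have been obtained by linear programming~\cite{LNRRS}.

Bravyi~\cite{Bravyi} introduced \textsc{Quantum 2-SAT}, where variables are replaced by qubits and clauses by projectors on pairs of qubits.
The question is whether some state is annihilated by all the projectors, i.e.\ whether their sum is a \emph{frustration-free} Hamiltonian.
He solved the problem in polynomial time, and a linear number of field operations is now known to suffice~\cite{ASSZ,dBG}.
There are two natural ways to measure how far an instance is from being satisfiable.
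One is the ground energy, whose estimation is QMA-complete for two-local Hamiltonians~\cite{KKR}.
The other is the number of terms that must be given up so that the rest can be satisfied exactly.
This is the measure behind the combinatorial NLTS theorem~\cite{AB}.
For Boolean formulas the two measures agree.

Aldi et al.~\cite{ABGS} began the parameterized study of quantum satisfiability, and asked in general terms whether ideas from classical parameterized complexity carry over to the quantum setting.
We settle the case of \textsc{Almost 2-SAT}: its quantum version, under the second measure, is fixed-parameter tractable.
We know of no earlier work on this particular problem, and of no earlier algorithm that improves on testing all sets of $k$ terms.

\medskip\noindent\textbf{Background.}
A \emph{term} is a nonzero positive semidefinite operator acting on at most two qubits.
We assume that its entries lie in $\K=\mathbb{Q}(i)$.
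A \emph{state} on $n$ qubits is a nonzero vector $\Psi\in(\C^2)^{\otimes n}$, and it \emph{satisfies} a term $h$ if $h\Psi=0$.
A collection of terms is \emph{satisfiable} if one state satisfies all of them.
Several terms may act on the same pair of qubits.

We consider two versions of the deletion problem.
In the \emph{term version} the deletable \emph{items} are the terms.
In the \emph{qubit version} the items are the qubits, and deleting a qubit removes every term that acts on it.
A set $Z$ of items is a \emph{solution} for $H$ if the remaining collection $H-Z$ is satisfiable.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{Almost Quantum 2-SAT}\\[4pt]
\begin{tabular}{l p{0.72\textwidth}}
\textsc{Instance}: & A collection $H$ of terms, positive integer weights $w$ on the items, and an integer $k\ge 0$.\\
\textsc{Parameter}: & $k$.\\
\textsc{Question}: & Is there a solution $Z$ with $w(Z)\le k$?
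\end{tabular}
\end{minipage}}
\end{center}

\textsc{Almost 2-SAT} is the case in which each term projects onto one forbidden assignment of two bits.
\textsc{Multiway Cut} is a special case too.
Put the projector onto $|01\rangle-|10\rangle$ on every edge, and pin the terminals to pairwise different one-qubit states by terms of weight $k+1$.
A pinned state spreads along the edges that are kept, so no two terminals may remain connected.

The closest classical results concern \emph{0/1/all constraints}.
These are permutation constraints $\pi(x)=y$ and \emph{two-fans} $(x=a)\lor(y=b)$.
Iwata, Wahlstr\"om and Yoshida~\cite{IWY} solve the deletion problem for them in $\bigoh^*(d^{2k})$ time, where $d$ is the domain size.
The dependence on $d$ cannot be removed in general, since \textsc{Unique Label Cover} is W[1]-hard when parameterized by $k$ alone~\cite{CCHPP}.
It can be removed for two-fans without permutations~\cite{IYY}, for group-labelled and biased graphs~\cite{IWY,Wahlstrom}, and for two-variable linear equations over a field~\cite{DJOOW}.

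On product states, a quantum term imposes two-fans and M\"obius transformations on the complex projective line.
The domain is infinite, both kinds of constraints occur together, and a cycle of transformations need not be cut if it is assigned one of its fixed points.
Moreover, some satisfiable instances have no satisfying product state.
Thus none of the results above applies directly.

\medskip\noindent\textbf{Results.}
Our main result is the following.

\begin{theorem}\label{thm:fpt}
Both versions of \textsc{Almost Quantum 2-SAT} can be solved in $\bigoh^*(64^k)$ time by a deterministic classical algorithm, which outputs a solution of weight at most $k$ if one exists.
\end{theorem}

The theorem does not extend to terms on three qubits or on two qutrits unless $\mathrm{P}=\mathrm{NP}$, since the case $k=0$ then contains \textsc{3-SAT} or \textsc{3-Colouring}.
The same tools also give an approximation algorithm.

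\begin{theorem}\label{thm:apx}
For both versions, a solution of weight $\bigoh(\OPT\cdot\log(\OPT+1))$ can be computed in polynomial time, where $\OPT$ is the minimum weight of a solution.
\end{theorem}

\medskip\noindent\textbf{Branching on a generic value.}
Suppose that a root qubit $r$ has a known value $a$.
This value propagates through the terms, and a solution must hit every closed walk that returns to $r$ with another value.
The LP for hitting these walks is half-integral and persistent~\cite{IWY,IYY}, which leads to a search tree with $\bigoh(4^k)$ nodes.
The difficulty is that $a$ is unknown.
Every cycle may contribute its own two candidates for $a$, and even polynomially many candidates per root would give running time $n^{\bigoh(k)}$.

We build the search tree for a transcendental value $\tau$.
A walk that contradicts $\tau$ contradicts all but at most two values.
If $a$ has the same LP optimum as $\tau$ at some node, then the branching step taken for $\tau$ is also valid for $a$.
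If its optimum is smaller, then $a$ is an exception for walks of total weight at least $1/2$ in an optimal dual solution.
There are few such values, and we can list them and start a separate search for each.
A value leaves the generic search at the first node where it becomes exceptional, so it retains the lower bound accumulated up to that point.
This keeps the total running time single-exponential.

\medskip\noindent\textbf{Sources of the techniques.}
Lemmas~\ref{lem:half} and~\ref{lem:persist} are versions of the half-integrality and persistence theorems of~\cite{IWY,IYY,Wahlstrom}.
We prove them because we need an infinite domain and partial assignments.
The notion of domination, and the use of extremal LP optima to compute a dominating family, are adapted from the important balanced subgraphs of Dabrowski et al.~\cite{DJOOW}.
Transfer matrices, the use of eigenvectors of cycles, and the removal of forced entangled pairs come from the literature on \textsc{Quantum 2-SAT}~\cite{Bravyi,LMSS,CCDJZ,dBG}.
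The approximation uses region growing~\cite{GVY}; a logarithmic ratio for biased graphs appears in~\cite{LW}.
The main new ingredient is the simultaneous treatment of all root values in Sections~\ref{sec:generic} and~\ref{sec:branch}.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:graphs} proves a domination theorem for graphs labelled by bilinear equations, and uses no quantum notions.
Section~\ref{sec:fpt} derives Theorem~\ref{thm:fpt} from it, and Section~\ref{sec:apx} proves Theorem~\ref{thm:apx}.
Section~\ref{sec:concl} lists open questions.

\medskip\noindent\textbf{Preliminaries and notation.}
A \emph{value} is a point of the complex projective line, i.e.\ a nonzero vector in $\C^2$ up to scaling.
A state is \emph{pure at} qubit $u$, \emph{with value} $a$, if it has the form $a\otimes\Psi'$ with $a$ on $u$.
A two-qubit state is \emph{entangled} if it is not a product of two values.

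We assume that every term acts on exactly two qubits.
A one-qubit term $h$ on $u$ can be replaced by $h\otimes I$ on $u$ and a fresh qubit.
In the qubit version the fresh qubit gets the weight of $u$, so deleting it is never better than deleting $u$.

We rely on the following structure theorem.

\begin{proposition}[Chen et al.~{\cite[Theorem 2]{CCDJZ}}]\label{prop:product}
Every satisfiable collection of two-qubit terms is satisfied by a tensor product of one-qubit and two-qubit states.
\end{proposition}

We also use the ellipsoid method~\cite[Sections 6.4--6.5]{GLS}.
Given a polynomial-time separation oracle whose inequalities have polynomial bit-size, it either certifies infeasibility or finds an optimal primal solution together with an optimal dual solution supported on inequalities returned by the oracle.

\section{Dominating Families in Bilinear Graphs}\label{sec:graphs}

We state the domination theorem in Section~\ref{sec:forcing}.
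Section~\ref{sec:lp} treats a fixed root value, and Section~\ref{sec:generic} compares an arbitrary root value with the generic one.
The branching procedure follows in Section~\ref{sec:branch}.

\subsection{Forcing and Closed Pairs}\label{sec:forcing}

A \emph{bilinear graph} is a loopless multigraph $G$ with positive integer vertex weights $w$ and a root $r$, in which every edge carries a nonzero matrix in $\K^{2\times2}$.
If an edge $e$ has matrix $A$ when traversed from $u$ to $v$, then it has matrix $A\tp$ in the other direction.
It represents the equation $x_u\tp A x_v=0$ on values.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $a\tp Jb=0$ if and only if $a$ and $b$ are the same value.
The \emph{transfer matrix} of $e$ from $u$ to $v$ is $T_e=JA\tp$.
Let $x_u=a$.
If $T_ea=0$, then the equation holds for every $x_v$.
Otherwise $T_ea$ is the only value of $x_v$ that satisfies it, and we say that $a$ \emph{forces} this value along $e$.
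For a walk $W=e_1\cdots e_\ell$, let $T_W=T_{e_\ell}\cdots T_{e_1}$.
We say that $a$ forces $T_Wa$ along $W$ if this vector is nonzero.

\begin{observation}\label{obs:reverse}
Suppose that $a$ forces $b$ along $W$, and let $b'\ne b$.
Then $b'$ forces a value along the reverse of $W$, and the two propagations give different values at every position of $W$.
\end{observation}
\begin{proof}
By induction it suffices to consider one edge.
Since $b'\neq b$, we have $a\tp Ab'\ne0$.
Thus $Ab'\ne0$, and the unique value $a'$ with $(a')\tp Ab'=0$ differs from $a$.
\end{proof}

An \emph{$a$-conflict} is a walk from $r$ to $r$ along which $a$ forces a value other than $a$.
Equivalently, the quadratic form
\[
q_W(x)=x\tp JT_Wx
\]
is nonzero at $a$.
Fix a transcendental number $t$, and call $\tau=(t:1)$ the \emph{generic value}.
A homogeneous polynomial over $\K$ that vanishes at $\tau$ is identically zero.
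This gives the following.

\begin{observation}\label{obs:two}
For every value $a$, each $a$-conflict is a $\tau$-conflict.
Each $\tau$-conflict $W$ is an $a$-conflict for all values $a$ other than the at most two roots of $q_W$.
\end{observation}

Call a value \emph{explicit} if it is $\tau$ or has coordinates in an extension of $\K$ of degree at most two.
Our algorithms only propagate explicit values, one at a time.
All arithmetic therefore takes place in $\K[t]$ or in a single quadratic extension.

Let $\varphi$ be a partial assignment of values to vertices.
It \emph{demands} $b$ at $v$ if $\varphi(u)$ forces $b$ along some edge from $u\in\dom\varphi$ to $v$.
Let $F_\varphi(v)$ be the set of values demanded at $v$.
We call $\varphi$ \emph{coherent} if $F_\varphi(v)\subseteq\{\varphi(v)\}$ for all $v\in\dom\varphi$.
This is the same as saying that $\varphi$ satisfies every equation inside its domain.
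The \emph{boundary} of $\varphi$ is
\[
\partial\varphi=\{v\notin\dom\varphi : F_\varphi(v)\ne\emptyset\}.
\]

A \emph{closed pair} $(\beta,Z)$ consists of a coherent assignment $\beta$ with $r\in\dom\beta$ and a vertex set $Z\supseteq\partial\beta$ disjoint from $\dom\beta$.
Its \emph{cost} is $w(Z)$.
A closed pair $(\beta',Z')$ \emph{dominates} $(\beta,Z)$ if
\[
w(Z')\le w(Z)\qquad\text{and}\qquad \dom\beta\cup Z\subseteq\dom\beta'\cup Z'.
\]
Domination is transitive.

\begin{theorem}[Domination theorem]\label{thm:dom}
Given a bilinear graph $G$ and an integer $k$, in $\bigoh^*(4^k)$ time we can compute either a closed pair of cost zero, or a family $\cY$ of nonempty vertex sets of weight at most $k$ with the following properties.
\begin{enumerate}[(i)]
\item Every closed pair of cost at most $k$ is dominated by a closed pair $(\beta,Z)$ such that $Z$ contains a member of $\cY$.
\item $\sum_{Y\in\cY}64^{-w(Y)}\le 7/8$.
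\end{enumerate}
If (i) is only required for closed pairs that assign $(1:0)$ to the root, then the bound in (ii) improves to $1/32$.
\end{theorem}

The rest of the section proves this theorem.

\subsection{LP-relaxation for a Fixed Root Value}\label{sec:lp}

Let $y$ assign nonnegative lengths to the vertices, with $y(r)=0$.
The length $y(W)$ of a walk is the sum over its vertices, counted with multiplicity.
Fix a root value $a$.
Let $d(v,b)$ be the minimum of $y(W)-y(v)$ over all walks $W$ from $r$ to $v$ along which $a$ forces $b$, or $\infty$ if there is no such walk.
Let $d_1(v)\le d_2(v)$ be the two smallest of the numbers $d(v,b)$, taken over distinct values $b$.
These minima exist because only finitely many walk lengths lie below any given bound.
The \emph{ball} $\varphi_\theta$ assigns $b$ to $v$ whenever $d(v,b)+y(v)\le\theta$.

A coherent assignment is \emph{generated} if every vertex of its domain can be reached from $r$ by a walk inside the domain along which the root value forces a value.

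\begin{lemma}\label{lem:ball}
Suppose that every $a$-conflict has length at least $2\rho$.
Then $d_1(v)+d_2(v)+y(v)\ge2\rho$ for all $v$.
For $0\le\theta<\rho$, the ball $\varphi_\theta$ is a well-defined, coherent and generated assignment with $\varphi_\theta(r)=a$.
Every value $b$ that it demands at $v$ satisfies $d(v,b)\le\theta$.
In particular, $v\in\partial\varphi_\theta$ implies $d_1(v)\le\theta<d_1(v)+y(v)$.
\end{lemma}
\begin{proof}
Take two walks from $r$ along which $a$ forces different values at $v$.
By Observation~\ref{obs:reverse}, the first followed by the reverse of the second is an $a$-conflict.
This proves the inequality.
Consequently, if $d(v,b)+y(v)\le\theta$, then $d(v,b')>\theta$ for all $b'\ne b$, and $\varphi_\theta$ is well defined.

A demand for $b$ at $v$ comes from a neighbour $u$ with $d(u,\varphi_\theta(u))+y(u)\le\theta$, so $d(v,b)\le\theta$.
Together with the previous paragraph, this gives coherence and the statement about the boundary.
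Finally, all vertices on a forcing walk of length at most $\theta$ lie in the domain, so $\varphi_\theta$ is generated.
\end{proof}

\begin{lemma}\label{lem:dijkstra}
If $a$ is explicit and $y$ is rational, then in polynomial time we can find a shortest $a$-conflict, if there is one, and all the distinct balls in Lemma~\ref{lem:ball}.
\end{lemma}
\begin{proof}
We run Dijkstra's algorithm on walks from $r$, starting with the trivial walk.
When a walk $W$ ending at $v$ is taken from the queue, we discard it if $T_Wa$ lies in the span of the vectors already kept at $v$.
Otherwise we keep $W$ and its vector, and queue all extensions of $W$ by one edge.
At most two walks are kept per vertex, and every prefix of a kept walk is kept.
Hence kept walks have at most $2|V(G)|$ edges, and all numbers have polynomial bit-size.

We claim that for every walk $W$ from $r$ to $v$, the vector $T_Wa$ lies in the span of the vectors of the kept walks to $v$ of length at most $y(W)$.
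This is clear for the trivial walk.
If it holds for $W'$ and $W=W'e$, then $T_Wa$ lies in the span of the vectors of queued walks of length at most $y(W)$.
Each of these was either kept or spanned by vectors kept earlier, so the claim follows.

Thus the first walk kept at $v$ has length $d_1(v)+y(v)$, and it gives the value of $v$ in every ball containing $v$.
The second walk kept at $r$ is a shortest conflict, and there is no conflict if no second walk is kept.
\end{proof}

A \emph{branching state} is a pair $S=(Y,U)$ of disjoint vertex sets with $r\in U$.
The vertices of $Y$ are deleted and those of $U$ are protected.
For a value $a$, let $\lambda_a(S)$ be the optimum of the following LP, whose variables are indexed by $V(G)\setminus Y$:
\[
\min\sum_v w(v)y(v)\quad\text{subject to}\quad
y\ge0,\quad y|_U=0,\quad y(W)\ge1\ \text{ for all $a$-conflicts $W$ in $G-Y$.}
\]
We put $\lambda_a(S)=\infty$ if the LP is infeasible, which happens exactly when $G[U]$ contains an $a$-conflict.
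Let
\[
\mu_a(S)=w(Y)+\lambda_a(S).
\]

A \emph{relaxed assignment for $(S,a)$} is a coherent assignment $\varphi$ with $\varphi(r)=a$, whose domain avoids $Y$ and whose boundary avoids $U$.
Define $y_\varphi(v)=0$ for $v\in\dom\varphi$, and
\[
y_\varphi(v)=\tfrac12\min\{2,|F_\varphi(v)|\}\qquad\text{for }v\notin\dom\varphi\cup Y.
\]
The \emph{relaxed cost} of $\varphi$ is $\sum_{v\notin Y}w(v)y_\varphi(v)$.
We call $\varphi$ \emph{optimal} if this equals $\lambda_a(S)$.

\begin{lemma}\label{lem:half}
For every relaxed assignment $\varphi$, the vector $y_\varphi$ is feasible for the LP.
If $\lambda_a(S)<\infty$, then there is a generated optimal assignment, so $\lambda_a(S)$ is a multiple of $1/2$.
For explicit $a$, both $\lambda_a(S)$ and such an assignment can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $W$ be an $a$-conflict in $G-Y$.
By Observation~\ref{obs:reverse}, the value $a$ also propagates along the reverse of $W$, and the two propagations differ at every position.
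Since $\varphi$ is coherent, $W$ leaves $\dom\varphi$.
At the first position outside the domain, $\varphi$ demands the forward value.
At the last such position, it demands the backward value.
If these positions differ, then each contributes at least $1/2$ to $y_\varphi(W)$.
If they coincide, then that position contributes $1$.
Hence $y_\varphi$ is feasible.

Conversely, let $y$ be feasible, and take the ball $\varphi_\theta$ in $G-Y$ for a uniformly random $\theta\in[0,1/2)$.
By Lemma~\ref{lem:ball}, its boundary vertices outside $Y$ have positive length, so it is a relaxed assignment.
Two values can be demanded at $v$ only if $\theta\ge d_2(v)$.
Writing $x^+=\max\{x,0\}$, we obtain
\[
\mathbb{E}\,[y_{\varphi_\theta}(v)]\le\min\{y(v),(\tfrac12-d_1(v))^+\}+(\tfrac12-d_2(v))^+.
\]
If $d_2(v)\ge1/2$, then this is at most $y(v)$.
Otherwise it is at most $1-d_1(v)-d_2(v)$, which is at most $y(v)$ by Lemma~\ref{lem:ball}.
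So some ball has relaxed cost at most that of $y$.
Relaxed costs are multiples of $1/2$, so the optimum is attained by a ball.

For explicit $a$, Lemma~\ref{lem:dijkstra} provides a separation oracle for the LP, and lists the balls of an optimal $y$.
\end{proof}

A closed pair $(\beta,Z)$ is \emph{compatible} with $S=(Y,U)$ if $Y\subseteq Z$ and $U\cap Z=\emptyset$.
In that case $\beta$ is a relaxed assignment of relaxed cost at most $w(Z\setminus Y)$, so
\begin{equation}\label{eq:lb}
\mu_{\beta(r)}(S)\le w(Z).
\end{equation}

\begin{lemma}[Persistence]\label{lem:persist}
Let $(\beta,Z)$ be a closed pair compatible with $S$, and let $\varphi$ be optimal for $(S,\beta(r))$.
Then $(\beta,Z)$ is dominated by a closed pair $(\beta',Z')$ compatible with $S$ such that $\beta'$ extends $\varphi$ and $Z'$ contains every vertex $v$ with $y_\varphi(v)=1$.
\end{lemma}
\begin{proof}
Let $R=\dom\varphi$.
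Let $B$ be the set of vertices $v\in\partial\varphi\setminus Z$ such that $\beta(v)$ is undefined or $\varphi$ demands a value other than $\beta(v)$ at $v$.
Put $Z'=(Z\setminus R)\cup B$.
Let $\beta'$ agree with $\varphi$ on $R$, and with $\beta$ on $\dom\beta\setminus(R\cup B)$.
Then $Z'$ contains $Y$ and all vertices with $y_\varphi(v)=1$, and it avoids both $U$ and $\dom\beta'$.
Moreover, $\dom\beta\cup Z\subseteq\dom\beta'\cup Z'$.

To see that the pair is closed, suppose that $\beta'(u)$ forces $b$ along an edge to $v\notin Z'$.
We show that $\beta'(v)=b$.
\begin{itemize}
\item If $u,v\in R$, then this holds because $\varphi$ is coherent.
\item If $u\in R$ and $v\notin R$, then $v\in\partial\varphi\setminus(Z\cup B)$, so $\beta'(v)=\beta(v)=b$.
\item If $u,v\notin R$, then $v\notin Z\cup B$. Since $(\beta,Z)$ is closed, $\beta'(v)=\beta(v)=b$.
\item If $u\notin R$ and $v\in R$, suppose that $\varphi(v)\ne b$. By Observation~\ref{obs:reverse}, $\varphi$ demands a value other than $\beta(u)$ at $u$. Then $u\in B$, contradicting $u\in\dom\beta'$.
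\end{itemize}

It remains to prove $w(B)\le w(Z\cap R)$.
Let $\gamma$ be the restriction of $\varphi$ to the vertices where $\varphi$ and $\beta$ are both defined and agree.
It is coherent, and its domain contains $r$.
Every value demanded by $\gamma$ is demanded by both $\varphi$ and $\beta$.

Consider a vertex $v\in R\setminus\dom\gamma$.
Only $\varphi(v)$ can be demanded there.
If $\gamma$ does demand it, then $v\in Z$, since otherwise $\beta(v)=\varphi(v)$.
So $y_\gamma$ is at most $1/2$ on $R\cap Z$ and zero on $R\setminus Z$.
Outside $R$ we have $y_\gamma\le y_\varphi$.
At a vertex $v\in B$, the assignment $\gamma$ can only demand $\beta(v)$, while $\varphi$ demands some further value.
Hence $y_\gamma(v)\le y_\varphi(v)-1/2$ on $B$.

It follows that $\partial\gamma$ avoids $U$, so $\gamma$ is a relaxed assignment.
Its relaxed cost exceeds that of $\varphi$ by at most $\frac12(w(Z\cap R)-w(B))$.
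This quantity is nonnegative because $\varphi$ is optimal.
\end{proof}

Let $\varphi$ be optimal for $(S,a)$, and let $y_\varphi(v)=1/2$.
The \emph{children} of $S$ for $\varphi$ and $v$ are
\[
S_0=(Y,\ U\cup\dom\varphi\cup\{v\})\qquad\text{and}\qquad S_1=(Y\cup\{v\},\ U\cup\dom\varphi).
\]
A feasible LP solution for a child is feasible for $S$, after setting $y(v)=1$ in the case of $S_1$.
Therefore
\begin{equation}\label{eq:mono}
\mu_b(S_j)\ge\mu_b(S)\qquad\text{for every value $b$ and $j\in\{0,1\}$.}
\end{equation}

\begin{lemma}\label{lem:extremal}
Let $a$ be explicit and $\mu_a(S)<\infty$.
In polynomial time we can compute a generated optimal assignment $\varphi$ such that, for every $v$ with $y_\varphi(v)=1/2$, both children satisfy $\mu_a(S_j)\ge\mu_a(S)+1/2$.
\end{lemma}
\begin{proof}
Start with any generated optimal assignment $\varphi$.
If the conclusion fails, then some child has $\mu_a(S_j)=\mu_a(S)$, by half-integrality and \eqref{eq:mono}.
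Let $\varphi'$ be a generated optimal assignment for $(S_j,a)$.
It is also a relaxed assignment for $(S,a)$, of relaxed cost at most $\lambda_a(S)$, so it is optimal there.
Since $\varphi$ is generated and its domain is protected in $S_j$, induction along the generating walks shows that $\varphi'$ extends $\varphi$.

The extension is proper.
If $j=0$, then $v$ is protected and has a demand, so $v\in\dom\varphi'$.
If $j=1$, then $\varphi'=\varphi$ would give $\mu_a(S_1)=\mu_a(S)+w(v)/2$.
We replace $\varphi$ by $\varphi'$ and repeat, at most $|V(G)|$ times.
\end{proof}

\subsection{The Generic Root Value}\label{sec:generic}

By Observation~\ref{obs:two}, every value $b$ satisfies $\mu_b(S)\le\mu_\tau(S)$.
We call $b$ \emph{special at $S$} if the inequality is strict.
We first show that the generic value can stand in for every value that is not special.

\begin{lemma}\label{lem:specialize}
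Let $\varphi$ be a generated optimal assignment for $(S,\tau)$, and suppose that $b$ is not special at $S$.
Then there is an optimal assignment $\varphi^b$ for $(S,b)$ with $\dom\varphi^b=\dom\varphi$ and $y_{\varphi^b}=y_\varphi$.
\end{lemma}
\begin{proof}
For each $v\in\dom\varphi$ we have $\varphi(v)=T_v\tau$ for a nonzero matrix $T_v$ over $\K$, and we take $T_r=I$.
If $T_v$ is invertible, put $g_v(x)=T_vx$.
Otherwise, let $g_v(x)$ be a fixed nonzero column of $T_v$, independent of $x$.
In both cases $g_v(x)\ne0$ for all $x\ne0$, and $g_v(\tau)$ is the value $\varphi(v)$.
Define $\varphi^b(v)=g_v(b)$.

Consider the following statements about a value $x$:
\begin{itemize}
\item the pair $g_u(x),g_v(x)$ satisfies the equation of a given edge;
\item $T_eg_u(x)=0$ for a given edge $e$ leaving $u$;
\item $T_eg_u(x)$ and $T_{e'}g_{u'}(x)$ are linearly dependent, for two given edges entering the same vertex.
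\end{itemize}
Each says that certain homogeneous polynomials over $\K$ vanish at $x$.
So if it holds for $\tau$, then it holds for $b$.
The first kind of statement shows that $\varphi^b$ is coherent, and the other two show that $y_{\varphi^b}\le y_\varphi$.
Thus $\varphi^b$ is a relaxed assignment for $(S,b)$.
Its relaxed cost is at least $\lambda_b(S)=\lambda_\tau(S)$ and all weights are positive, so $y_{\varphi^b}=y_\varphi$.
\end{proof}

We count the special values with weights that reflect the sizes of their search trees.

\begin{lemma}\label{lem:special}
All values special at $S$ are explicit, and they can be listed in polynomial time.
For every positive multiple $m$ of $1/2$,
\[
\sum_{\substack{b\text{ special at }S\\ \mu_b(S)\ge m}}4^{-\mu_b(S)}\le(4m+2)\,4^{-m}.
\]
\end{lemma}
\begin{proof}
If $\mu_\tau(S)=\infty$, then Lemma~\ref{lem:dijkstra} finds a $\tau$-conflict $W$ in $G[U]$.
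Only the roots of $q_W$ can be special, and the lemma follows.

Otherwise, write $\lambda=\lambda_\tau(S)$ and $\mu=\mu_\tau(S)$, and compute an optimal dual solution.
It gives weights $z_W\ge0$, of total $\lambda$, to polynomially many $\tau$-conflicts.
For a value $b$, the walks with $q_W(b)\ne0$ form a feasible dual solution for $(S,b)$.
By weak duality, the deficit $\delta_b=\mu-\mu_b(S)$ satisfies
\[
\delta_b\le\sum_{W:\,q_W(b)=0}z_W.
\]
Hence every special value is a root of one of these forms, and we can test each root using Lemma~\ref{lem:half}.
Each form has at most two roots, so $\sum_b\delta_b\le2\lambda\le2\mu$.

Let $\Delta=\mu-m$.
Every value in the sum has $\delta_b\in\{\frac12,1,\dots,\Delta\}$, so we may assume $\Delta\ge1/2$.
The function $4^\delta/\delta$ is nondecreasing on the positive multiples of $1/2$, because the ratio of consecutive values is $2\delta/(\delta+\frac12)\ge1$.
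Therefore the sum equals
\[
4^{-\mu}\sum_b4^{\delta_b}\le4^{-\mu}\cdot\frac{4^\Delta}{\Delta}\cdot2\mu
=4^{-m}\Bigl(2+\frac{2m}{\Delta}\Bigr)\le(4m+2)\,4^{-m}.\qedhere
\]
\end{proof}

\subsection{The Branching Procedure}\label{sec:branch}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $S^\circ=(\emptyset,\{r\})$.
We compute $\mu_a(S^\circ)$ for $a=\tau$ and for all special values $a$.
If one of these is zero, then the corresponding optimal assignment has empty boundary, and we return it as a closed pair of cost zero.
Otherwise $\mu_a(S^\circ)\ge1/2$ for every value $a$.
In that case, let $\cY$ consist of the outputs of $\mathrm{Search}(S^\circ,\tau,0)$, where $\mathrm{Search}(S,a,d)$ with $S=(Y,U)$ is the following procedure.
\begin{enumerate}
\item If $a=\tau$, call $\mathrm{Search}(S,b,d)$ for every value $b$ that is special at $S$ and satisfies $\mu_b(S)\ge\frac12\max\{1,d\}$. We refer to these calls as \emph{forks}.
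\item If $\mu_a(S)>k$, stop.
\item Compute $\varphi$ by Lemma~\ref{lem:extremal}. If $y_\varphi$ is integral, output $Y\cup\partial\varphi$ and stop.
\item Choose $v$ with $y_\varphi(v)=1/2$, and call $\mathrm{Search}(S_j,a,d+1)$ for both children $S_0,S_1$.
\end{enumerate}
We call $d$ the depth, and a call with $a=\tau$ a \emph{generic call}.
There are at most $2^d$ generic calls of depth $d$.
By Lemma~\ref{lem:extremal}, each of them has
\begin{equation}\label{eq:depth}
\mu_\tau(S)\ge(d+1)/2.
\end{equation}
A set output in Step~3 has weight exactly $\mu_a(S)$, so it is nonempty and has weight at most $k$.

\smallskip\noindent\emph{Domination.}
Fix a closed pair $P$ of cost at most $k$, with root value $b$.
Say that a call $\mathrm{Search}(S,a,d)$ is \emph{good} if
\begin{itemize}
\item $P$ is dominated by a closed pair that has root value $b$ and is compatible with $S$, and
\item either $a=b$, or $a=\tau$ and $b$ is not special at $S$.
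\end{itemize}
The initial call or one of its forks is good.

Consider a good call.
By \eqref{eq:lb}, we have $\mu_a(S)=\mu_b(S)\le k$, so the call reaches Step~3.
Apply Lemma~\ref{lem:persist} with $\varphi$ if $a=b$, and with the assignment $\varphi^b$ of Lemma~\ref{lem:specialize} otherwise.
We obtain a closed pair $(\beta,Z)$ with root value $b$ that dominates $P$ and is compatible with $S$.
The set $Z$ avoids $\dom\varphi$ and contains all vertices with $y_\varphi=1$.
If the call outputs a set, then this set is contained in $Z$ and we are done.

Otherwise $(\beta,Z)$ is compatible with $S_1$ if $v\in Z$, and with $S_0$ if $v\notin Z$.
The call for that child $S_j$ is good unless $a=\tau$ and $b$ is special at $S_j$.
In the latter case, \eqref{eq:mono} and \eqref{eq:depth} give
\[
\mu_b(S_j)\ge\mu_b(S)=\mu_\tau(S)\ge(d+1)/2.
\]
So the child, which has depth $d+1$, makes a fork for $b$, and this fork is good.
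Thus every good call either outputs a suitable set or leads to a good call of greater depth.
The search is finite, so (i) holds.

\smallskip\noindent\emph{The weighted count.}
Consider a call with $\mu_a(S)=\mu$, and the outputs reached from it without further forks.
Each branching raises $\mu_a$ by at least $1/2$, and $2\cdot4^{-1/2}=1$.
By induction, these outputs satisfy $\sum4^{-w(Y)}\le4^{-\mu}$.
Their weights are integers that are at least $\mu$, so
\begin{equation}\label{eq:kraft}
\sum64^{-w(Y)}\le16^{-\lceil\mu\rceil}\,4^{-\mu}.
\end{equation}
In particular, the outputs of generic calls contribute at most $\frac1{16}\cdot\frac12=\frac1{32}$.
By Lemma~\ref{lem:special} with $m=1/2$, the forks of depth $0$ contribute at most $\frac1{16}\cdot2=\frac18$.
By the same lemma with $m=d/2$, the forks of depth $d\ge1$ contribute at most
\[
2^d\cdot16^{-\lceil d/2\rceil}\cdot(2d+2)\,2^{-d}=(2d+2)\,16^{-\lceil d/2\rceil}.
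\]
Grouping the depths $2j-1$ and $2j$, we find that the total is at most
\[
\frac1{32}+\frac18+\sum_{j\ge1}(8j+2)\,16^{-j}=\frac5{32}+\frac{158}{225}<\frac78.
\]

\smallskip\noindent\emph{Running time.}
Every call of depth $d$ has $\mu_a(S)\ge d/2$, so the depth never exceeds $2k+1$.
A generic call of depth $d$ makes polynomially many forks, and each of them leads to $\bigoh(2^{2k-d})$ calls.
Summing over $d$ gives $\bigoh^*(4^k)$ calls, each taking polynomial time.

\smallskip\noindent\emph{A prescribed root value.}
For the last statement of the theorem, let $a=(1:0)$.
If $\mu_a(S^\circ)=0$, then we have a closed pair of cost zero.
Otherwise we run $\mathrm{Search}(S^\circ,a,0)$.
There are no forks, the proof of domination is unchanged, and \eqref{eq:kraft} gives the bound $1/32$.
\end{proof}

\section{Algorithm for Almost Quantum 2-SAT}\label{sec:fpt}

We translate terms into bilinear graphs in Section~\ref{sec:translate}.
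This accounts for the qubits at which a satisfying state is pure.
Section~\ref{sec:dimers} deals with the remaining qubits.
We present the algorithm in Section~\ref{sec:alg} and analyse it in Section~\ref{sec:correct}.

\subsection{From Terms to Bilinear Graphs}\label{sec:translate}

Fix an order $(u,v)$ on the two qubits of each term $h$.
The columns of the $4\times4$ matrix $h$ are indexed by $\{0,1\}^2$, so each nonzero row can be read as a $2\times2$ matrix.
We call these matrices the \emph{rows} of $h$.
A product $a\otimes b$ satisfies $h$ if and only if $a\tp Ab=0$ for every row $A$.

We define a bilinear graph $G_H$, whose root will be a qubit.
\begin{itemize}
\item In the qubit version, the vertices are the qubits, with their weights. Each row of a term on $(u,v)$ gives an edge from $u$ to $v$.
\item In the term version, each qubit is a vertex of weight $k+1$. Each term $h$ on $(u,v)$ has a further vertex $m_h$ of weight $w(h)$. We join $u$ to $m_h$ by an edge with matrix $J$, which expresses equality. Each row of $h$ gives an edge from $m_h$ to $v$.
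\end{itemize}
We identify the item $h$ with the vertex $m_h$.
In both versions, every vertex set of weight at most $k$ consists of items.
For $X\subseteq V(G_H)$, let $H-X$ be obtained by dropping the qubits in $X$, the terms acting on them, and the terms $h$ with $m_h\in X$.

Part (b) of the next lemma is a form of the Set-and-Forget Theorem of~\cite{dBG}.

\begin{lemma}\label{lem:translate}
Let $Z$ be a set of items with $r\notin Z$.
\begin{enumerate}[(a)]
\item If $H-Z$ is satisfied by a state that is pure at $r$ with value $a$, then $G_H$ has a closed pair $(\beta,Z)$ with $\beta(r)=a$.
\item If $(\beta,Z)$ is a closed pair and $H-(\dom\beta\cup Z)$ is satisfiable, then $Z$ is a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Psi$ be the state.
Let $\beta$ assign its value to each qubit outside $Z$ at which $\Psi$ is pure.
In the term version, also put $\beta(m_h)=\beta(u)$ whenever $h\notin Z$ acts on $(u,v)$ and $\beta(u)$ is defined.

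Let $A$ be a row of a term of $H-Z$ on $(u,v)$.
Suppose that $\Psi=c\otimes\Psi'$ with $c$ on $u$, and that $c\tp A\ne0$.
The linear functional $c\tp A$, applied to qubit $v$, annihilates $\Psi'$.
Its kernel is spanned by the value $b$ that $c$ forces, so $\Psi$ is pure at $v$ with value $b$.
The same holds with $u$ and $v$ exchanged.
Hence every demand of $\beta$ at a vertex outside $Z$ is met by $\beta$, and $(\beta,Z)$ is closed.

(b) Put the value $\beta(u)$ on each qubit $u\in\dom\beta$, and put a state satisfying $H-(\dom\beta\cup Z)$ on the other qubits.
We must check the terms $h$ of $H-Z$ that are dropped when $\dom\beta$ is removed.
Let $h$ act on $(u,v)$.
In the term version, neither $u$ nor $m_h$ is in $Z$, so they are either both unassigned or both assigned the same value.
Thus, in both versions, at least one of $u,v$ is assigned.

If both are assigned, then $\beta(u)\otimes\beta(v)$ satisfies $h$ by coherence.
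If only $u$ is assigned, then nothing is demanded at $v$, so $\beta(u)\tp A=0$ for all rows $A$.
Then $h$ is satisfied whatever the state of the other qubits is.
The case where only $v$ is assigned is symmetric.
\end{proof}

\begin{corollary}\label{cor:replace}
Let $Z$ be a solution of weight at most $k$.
If a closed pair $(\beta',Z')$ dominates a closed pair $(\beta,Z)$, then $Z'$ is a solution of weight at most $k$.
\end{corollary}
\begin{proof}
The set $Z'$ has weight at most $k$, so it consists of items.
Every term of $H-(\dom\beta'\cup Z')$ belongs to $H-Z$.
Hence Lemma~\ref{lem:translate}(b) applies.
\end{proof}

\subsection{Entangled Pairs}\label{sec:dimers}

Call $H$ \emph{locally satisfiable} if, for every set of at most three qubits, the terms acting inside that set are satisfiable.
Call a pair of qubits a \emph{dimer} if the common kernel of all terms on that pair is spanned by a single entangled state.
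Both properties can be tested by linear algebra in dimension at most eight.

Fix a pair $\{r,s\}$.
If a term $h$ acts on exactly one qubit $q\in\{r,s\}$, let $\bar h$ be its partial trace over $q$.
This is a nonzero positive semidefinite operator on the other qubit of $h$.

\begin{observation}\label{obs:trace}
Let $\psi$ be an entangled state on $\{r,s\}$, and let $\Psi'$ be a state on the other qubits.
For a term $h$ as above, the following are equivalent:
\begin{enumerate}[(1)]
\item $h(\psi\otimes\Psi')=0$;
\item $h(\chi\otimes\Psi')=0$ for every state $\chi$ on $\{r,s\}$;
\item $\bar h\Psi'=0$.
\end{enumerate}
\end{observation}
\begin{proof}
Write $\psi=e_0\otimes f_0+e_1\otimes f_1$, where $e_0,e_1$ is the standard basis for $q$.
The vectors $f_0,f_1$ are linearly independent because $\psi$ is entangled.
So (1) holds if and only if $h(e_j\otimes\Psi')=0$ for $j=0,1$, and this is equivalent to (2).
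It is also equivalent to (3), since
$\langle\Psi',\bar h\Psi'\rangle=\sum_j\langle e_j\otimes\Psi',h(e_j\otimes\Psi')\rangle$
and both operators are positive semidefinite.
\end{proof}

\begin{lemma}\label{lem:dimer}
Let $H$ be locally satisfiable, and let $r$ be a qubit.
Then $r$ lies in at most one dimer.
Moreover, every satisfiable subcollection $H'\subseteq H$ has a satisfying state $\Psi$ such that one of the following holds.
\begin{enumerate}[(a)]
\item $\Psi$ is pure at $r$.
\item There is a dimer $\{r,s\}$ of $H$, some term of $H'$ acts on $\{r,s\}$, and $\Psi=\psi\otimes\Psi'$ for an entangled state $\psi$ on $\{r,s\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\{r,s\}$ and $\{r,s'\}$ are different dimers, and take a state that satisfies all terms on these three qubits.
The first dimer makes $s$ entangled with $r$ in this state, while the second makes the state pure at $s$.
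This is a contradiction.

For the second statement, apply Proposition~\ref{prop:product} to $H'$.
If the resulting state is not pure at $r$, then it has the form $\psi\otimes\Psi'$ with $\psi$ entangled on some pair $\{r,s\}$.
Let $L$ be the common kernel of the terms of $H'$ on this pair.
By Observation~\ref{obs:trace}, the state $\chi\otimes\Psi'$ satisfies $H'$ for every nonzero $\chi\in L$.

A two-qubit state is a product if and only if its $2\times2$ coefficient matrix has determinant zero.
A quadratic form has a nontrivial zero on every complex space of dimension at least two.
So if $\dim L\ge2$, then we can choose $\chi$ to be a product, and (a) holds.
Otherwise $L$ is spanned by $\psi$, and in particular $H'$ has a term on $\{r,s\}$.
The common kernel of all terms of $H$ on this pair is nonzero and is contained in $L$.
Thus $\{r,s\}$ is a dimer, and (b) holds.
\end{proof}

Let $\{r,s\}$ be a dimer whose kernel is spanned by $\psi$.
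We define an instance $H^r$ that models the choice of $\psi$ for this pair.
Drop the qubit $s$ and all terms on $\{r,s\}$.
Replace each term $h$ that acts on exactly one of $r,s$ by $I\otimes\bar h$, with the identity acting on $r$.
Keep all other terms.
The items of $H^r$ are identified with the corresponding items of $H$, and keep their weights.

By Observation~\ref{obs:trace}, every term $h$ not on $\{r,s\}$ has the following property:
\begin{equation}\label{eq:dimer}
\psi\otimes\Psi'\text{ satisfies }h\iff(1:0)\otimes\Psi'\text{ satisfies the counterpart of $h$ in $H^r$.}
\end{equation}
All terms of $H^r$ act trivially on $r$, so any satisfiable subcollection of them has a satisfying state of the form $(1:0)\otimes\Psi'$.
This gives the first part of the next observation, and the second part is immediate from the construction.

\begin{observation}\label{obs:lift}
Every solution for $H^r$ that avoids $r$ is a solution for $H$.
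If $r\in X$, then $H^r-X$ is a subcollection of $H$.
\end{observation}

\subsection{The Algorithm}\label{sec:alg}

To \emph{branch on} a family of sets means to solve $(H-Y,\,k-w(Y))$ recursively for each member $Y$ of weight at most $k$.
If some recursive call returns a solution, then we return its union with $Y$.
Otherwise we reject.
The algorithm for an instance $(H,k)$ is as follows.

\begin{enumerate}
\item If $H$ has no terms, return the empty solution.
\item If $H$ is not locally satisfiable, find an unsatisfiable set of at most eight terms on at most three qubits. Branch on the singletons formed by these terms (in the term version) or by these qubits (in the qubit version), and stop.
\item Choose a qubit $r$ on which some term acts, and apply Theorem~\ref{thm:dom} to $G_H$ with root $r$. If it returns a closed pair $(\varphi,\emptyset)$, replace $H$ by $H-\dom\varphi$ and go to Step~1. Otherwise let $\cY_1$ be the family returned.
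\item If $r$ is in no dimer, let $\cY_2=\emptyset$. If it is in a dimer, apply Theorem~\ref{thm:dom} to $G_{H^r}$ with root $r$ and prescribed root value $(1:0)$. If this returns a closed pair $(\varphi,\emptyset)$, replace $H$ by $H^r-\dom\varphi$ and go to Step~1. Otherwise let $\cY_2$ be the family returned.
\item Branch on $\cY_1\cup\cY_2$, together with $\{r\}$ in the qubit version.
\end{enumerate}

\subsection{Correctness Proof and Complexity Analysis}\label{sec:correct}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
The set in Step~2 can be found greedily, by repeatedly adding a term that lowers the dimension of the common kernel.
This dimension is at most eight initially.
Every solution contains one of the items we branch on, so the step is correct.

The replacements in Steps~3 and~4 pass to a subcollection of $H$, so they preserve yes-instances.
Conversely, let $Z$ be a solution for the new instance.
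Then $(\varphi,Z)$ is a closed pair.
By Lemma~\ref{lem:translate}(b), together with Observation~\ref{obs:lift} in the case of Step~4, the set $Z$ is a solution for the old instance.
It follows that every set returned by the algorithm is a solution of weight at most $k$.

Now suppose that Step~5 is reached and that $Z$ is a solution of weight at most $k$.
We show that some such solution contains one of the sets we branch on.
This is clear if $r\in Z$.
Otherwise, apply Lemma~\ref{lem:dimer} to $H-Z$.

In case (a), Lemma~\ref{lem:translate}(a) gives a closed pair $(\beta,Z)$ in $G_H$.
By Theorem~\ref{thm:dom}, it is dominated by a closed pair $(\beta',Z')$ such that $Z'$ contains a member of $\cY_1$.
By Corollary~\ref{cor:replace}, the set $Z'$ is a solution of weight at most $k$.

In case (b), we have $r,s\notin Z$.
Let $Z_0$ consist of the members of $Z$ that are items of $H^r$.
By \eqref{eq:dimer}, the instance $H^r-Z_0$ has a satisfying state that is pure at $r$ with value $(1:0)$.
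The argument of case (a), applied to $H^r$, gives a solution $Z'$ for $H^r$ that has weight at most $k$, avoids $r$, and contains a member of $\cY_2$.
By Observation~\ref{obs:lift}, it is a solution for $H$.
Correctness follows by induction on $k$.

We turn to the running time.
Each replacement removes at least one term, and every instance in the recursion is a subcollection of the input.
Hence a call with budget $k$ takes $\bigoh^*(4^k)$ time apart from its recursive calls.
This is at most $p\cdot64^k$, where $p$ is polynomial in the input length.
For the family we branch on, the sum $\sum64^{-w(Y)}$ is at most $8/64$ in Step~2.
In Step~5 it is at most
\[
\frac78+\frac1{32}+\frac1{64}=\frac{59}{64}.
\]
Since $1+13\cdot\frac{59}{64}<13$, induction on $k$ bounds the total time by $13\,p\cdot64^k$.
\end{proof}

\section{Approximation Algorithm}\label{sec:apx}

We now use a global LP, which asks for a fractional set of items that meets every unsatisfiable subcollection.
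Call a set of items an \emph{obstruction} if it intersects every solution.
We do not solve the separation problem for obstructions exactly.
Instead, we either find a violated constraint or round the given point.

\begin{lemma}\label{lem:round}
Let $k\ge1$, and let $y$ assign nonnegative rational lengths to the items, with $\sum_vw(v)y(v)\le k$.
In polynomial time we can find either an obstruction $X$ with $y(X)<1$, or a solution of weight $\bigoh(k\log(k+1))$.
\end{lemma}
\begin{proof}
First delete all items of length at least $1/10$.
Their total weight is at most $10k$.
If the remaining instance is not locally satisfiable, then Step~2 of Section~\ref{sec:alg} gives an obstruction with at most eight items, and its length is less than $1$.
Otherwise, the remaining instance and all its subcollections are locally satisfiable.

We repeat the following until no terms remain.
Let $H$ be the current instance, and let $r$ be a qubit on which some term acts.
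Give length zero to $r$ and to all vertices that are not items.
Call a conflict \emph{short} if its length is less than $1/5$.
Using Lemma~\ref{lem:dijkstra}, we look for a root value without short conflicts among the following candidates:
\begin{itemize}
\item the value $\tau$ in $G_H$;
\item the roots of $q_W$ in $G_H$, where $W$ is one short $\tau$-conflict, if such a conflict exists;
\item the value $(1:0)$ in $G_{H^r}$, if $r$ lies in a dimer $\{r,s\}$.
\end{itemize}

Suppose first that every candidate has a short conflict.
This gives at most four conflicts, including $W$.
Let $H'\subseteq H$ consist of the terms from which their edges arise.
We claim that $H'$ is unsatisfiable.
By Observation~\ref{obs:two}, the graph $G_{H'}$ has an $a$-conflict for every value $a$, so it has no closed pair of cost zero.
By Lemma~\ref{lem:translate}(a), no state satisfying $H'$ is pure at $r$.
In the same way, the conflict in $G_{H^r}$ and \eqref{eq:dimer} rule out case (b) of Lemma~\ref{lem:dimer}.
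This proves the claim.
Thus the terms of $H'$, or the qubits they act on, form an obstruction.
Apart from $r$ and $s$, its items lie on the four conflicts, so its original length is less than $4/5+2/10=1$.

Suppose now that some candidate has no short conflict.
Consider its balls $\varphi_\theta$ for $0\le\theta<1/10$, which are coherent by Lemma~\ref{lem:ball}.
Their boundary vertices have positive length, so they are items.
Put
\[
c(\theta)=w(\partial\varphi_\theta),\qquad
\vol(\theta)=\int_0^\theta c(x)\,dx,\qquad
X_\theta=\dom\varphi_\theta\cup\partial\varphi_\theta.
\]
The sets $X_\theta$ grow with $\theta$, and a vertex $v$ lies on the boundary for a set of radii of measure at most $y(v)$.
Hence
\[
\vol(\theta)\le\sum_{v\in X_\theta}w(v)y(v)\le k.
\]
Let $\Lambda=20\lceil\log_2(20k)\rceil$.
We claim that $c(\theta)\le\Lambda\vol(\theta)$ for some $\theta<1/10$.
If not, then $c$ is always a positive integer, so $\vol(1/20)\ge1/20$.
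Moreover, $\ln\vol$ grows at a rate greater than $\Lambda$ on $[1/20,1/10)$.
This gives $\vol(1/10)>e^{\Lambda/20}/20\ge k$, a contradiction.

We can therefore find a ball with $w(\partial\varphi_\theta)\le\Lambda\sum_{v\in X_\theta}w(v)y(v)$ by trying all of them.
We add $\partial\varphi_\theta$ to the solution and continue with $H-X_\theta$, or with $H^r-X_\theta$ if the ball lies in $G_{H^r}$.
By Lemma~\ref{lem:translate}(b) and Observation~\ref{obs:lift}, any solution for the new instance, together with $\partial\varphi_\theta$, is a solution for $H$.
Each round removes a term, and no item belongs to the sets $X_\theta$ of two rounds.
So the process ends after polynomially many rounds, with a solution of weight at most $(10+\Lambda)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Theorem~\ref{thm:fpt} with $k=0$ handles the case $\OPT=0$.
Otherwise, for $k=1,2,4,\dots$, run the ellipsoid method on the system
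\[
0\le y\le1,\qquad\sum_vw(v)y(v)\le k,\qquad y(X)\ge1\ \text{ for every obstruction }X.
\]
We check the first two kinds of constraints directly and use Lemma~\ref{lem:round} for the third.
We stop as soon as the lemma returns a solution.
If it never does during a run, then it acts as a separation oracle that rejects every queried point, and the run certifies that the system is infeasible.
The indicator vector of an optimal solution is feasible when $k\ge\OPT$.
Hence we stop with $k\le2\,\OPT$.
\end{proof}

\section{Conclusions and Discussion}\label{sec:concl}

The distance of a two-local qubit Hamiltonian from frustration-freeness, measured in terms or in qubits, can be computed in single-exponential fpt time and approximated within a logarithmic factor in polynomial time.
Several questions remain.

The base $64$ is much larger than the base $4$ known for two-fans and for group-labelled graphs~\cite{IYY}.
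The search at one root takes only $\bigoh^*(4^k)$ time, and the loss comes from paying for the special values again at every root.
Can the whole problem be solved in $\bigoh^*(4^k)$ time?

Our parameter is the total weight of the deleted items.
For Hamiltonians whose terms have very different strengths, it would be natural to bound the number of deleted terms by $k$ and to minimize their weight.
Lemma~\ref{lem:persist} controls only one weight function, so our proof does not cover this variant.
We have also not treated deleting terms and qubits together.

Finally, Section~\ref{sec:generic} depends on the fact that each conflict has at most two exceptional values.
For particles of higher dimension, the exceptions may form curves and larger varieties.
It would be interesting to know which classes of higher-dimensional interactions with a polynomial-time satisfiability problem also have a fixed-parameter tractable deletion problem.

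\end{document}
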